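\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\LRM}{\operatorname{LRM}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\reg}{\operatorname{reg}}
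\newcommand{\id}{\operatorname{id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title{One-sided and two-sided triangular bases\\ of the group algebra of a finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite Coxeter group $W$ and every commutative ring, we construct a basis of the group algebra that contains a basis of each right ideal generated by an element of the $\BB$-basis. The descent algebra acts on it triangularly from the left. The left-to-right minima basis of Grinberg and Vassilieva is a special case. For all the infinite families of groups, we also give a closed formula for a basis that is triangular for left and right multiplication at once. It is valid over $\QQ$, and over every ring containing $1/|W|$ and suitable roots of unity. The proofs use nearest points of chambers and Klyachko's Lie elements.
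\end{abstract}

\section{Introduction}

Let $(W,S)$ be a nontrivial finite Coxeter system, $\kk$ a nonzero commutative ring, and $\cA=\kk[W]$. For $w\in W$ and $I\subseteq S$, put
\[
\Des(w)=\{s\in S\mid \ell(ws)<\ell(w)\},\qquad
\BB_I=\sum_{\Des(u)\subseteq I}u\in\cA .
\]
The $\BB_I$ span Solomon's \emph{descent algebra} $\Sigma$ \cite{Sol}. For $W=S_n$, Grinberg and Vassilieva \cite{GV} proved that the elements $\BB_{\LRM'(w)}w$, where $\LRM'(w)$ encodes the left-to-right minima of $w$, form a basis of $\cA$. Their main theorem says that each right ideal $\BB_I\cA$ is spanned by part of this basis, so that $\Sigma$ acts triangularly from the left. They asked for an analogue in any finite Coxeter group, and for a concrete basis that is triangular on both sides.

We settle the first problem for all $W$ and all $\kk$ (Theorem~\ref{thm.main}). We settle the second for types $A$, $B$, $D$ and $I_2(m)$, when $\kk$ is a $\QQ$-algebra or contains $1/|W|$ and a root of the $|W|$-th cyclotomic polynomial (Theorem~\ref{thm.two}). Our two-sided basis is adapted to two filtrations of $\cA$, which is stronger than triangularity. If $|W|\ne0$ in $\kk$, a basis with this stronger property exists exactly when $|W|$ is invertible (Proposition~\ref{prop.sharp}). We do not obtain a two-sided formula over $\ZZ$, nor for the six exceptional groups.

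Section~\ref{sec.filt} describes the right ideals geometrically. Sections~\ref{sec.near} and~\ref{sec.two} introduce the two bases and state the main theorems. Sections~\ref{sec.free} and~\ref{sec.proof} prove the two-sided theorem, Section~\ref{sec.evals} deduces triangularity, and Section~\ref{sec.quests} lists what remains open.

\section{A filtration of the group algebra by shapes}\label{sec.filt}

\subsection{Chambers, faces and flats}

Let $\cH$ be a finite set of linear hyperplanes in a Euclidean space $V$, and $\cC$ its set of open chambers. A \emph{flat} is an intersection of members of $\cH$; this includes $V$. For a flat $X$, let $\cH_X$ consist of the hyperplanes containing $X$, and let $\cC_X$ be its set of chambers. Let $r_X:\cC\to\cC_X$ send a chamber to the one containing it. We use the same notation for the map $\cC_{X'}\to\cC_X$ when $X'\subseteq X$, and for linear extensions. Put
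\[
\cF_X=\{f:\cC\to\kk\mid f\text{ factors through }r_X\}.
\]
Then $Y\supseteq X$ implies $\cF_Y\subseteq\cF_X$.

A \emph{face} is a nonempty set obtained by choosing, for each hyperplane, either the hyperplane or one of its open sides, and intersecting. For a face $G$ and a chamber $E$, the chamber $GE$ lies on the same side as $E$ of each hyperplane containing $G$, and on the same side as $G$ of the others. This also makes sense for $E\in\cC_{\Span G}$.

\begin{lem}\label{lem.face}
Let $X$ be a flat, $G$ a face, and $Y$ the smallest flat containing both. Then $r_X(GE)$ depends only on $r_Y(E)$. If $G\subseteq X$, then $r_X(GE)=r_X(E)$.
\end{lem}

\begin{proof}
The members of $\cH_X$ that contain $G$ are exactly those of $\cH_Y$.
\end{proof}

\subsection{Right ideals and the action of the $\BB$-basis}

Let $W$ act on $V$ as a reflection group, with simple roots $\alpha_s$, mirrors $\cH$ and fundamental chamber $C$; see \cite{Hum}. Let $F_I$ be the face in $\overline C$ on which $\alpha_s$ is positive exactly for $s\in I$, and let $X_I=\Span F_I$. The faces $wF_I$ have \emph{type} $I$.

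The \emph{shape} $[X]$ of a flat is its $W$-orbit. Every shape has the form $[I]:=[X_I]$. Write $\lambda\preceq\mu$ if a flat of shape $\lambda$ contains a flat of shape $\mu$. For $S_n$, the shapes are the partitions of $n$, and $\preceq$ is the order $\preceq_\pi$ of \cite{GV}.

We identify $a=\sum a_xx\in\cA$ with the function $f_a:\cC\to\kk$ given by $f_a(x^{-1}C)=a_x$. Then
\begin{equation}\label{eq.actions}
f_{aw}(E)=f_a(wE),\qquad
f_{\BB_Ja}(E)=\sum_{G\text{ of type }J}f_a(GE).
\end{equation}
The first formula is immediate. The second is Bidigare's description of $\Sigma$ \cite{Bid,Bro}. To check it, note that $f_{\BB_Ja}(x^{-1}C)=\sum_{\Des(u)\subseteq J}f_a(x^{-1}uC)$. For these $u$, the face $uF_J$ runs once through the faces of type $J$, and $(uF_J)C=uC$.

We have $\Des(u)\subseteq I$ if and only if $\alpha_s$ is positive on $u^{-1}C$ for all $s\notin I$. Hence
\begin{equation}\label{eq.cone}
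f_{\BB_Iw}\text{ is the indicator function of the chambers contained in }w^{-1}r_{X_I}(C).
\end{equation}

Let $\eta_\lambda(J)$ be the number of faces of type $J$ in a fixed flat of shape $\lambda$.

\begin{proposition}\label{prop.ideal}
The right ideal $\cR_\lambda:=\BB_I\cA$ depends only on $\lambda=[I]$, and equals $\sum_{X\in\lambda}\cF_X$. We have $\cR_\nu\subseteq\cR_\lambda$ for $\nu\preceq\lambda$, and
\begin{equation}\label{eq.scalar}
\bigl(\BB_J-\eta_\lambda(J)\bigr)\cR_\lambda\subseteq\sum_{\nu\prec\lambda}\cR_\nu
\qquad\text{for all }J\subseteq S.
\end{equation}
\end{proposition}

\begin{proof}
The stabilizer of $F_I$ is transitive on $\cC_{X_I}$. So the cones in \eqref{eq.cone} are all the chambers of all the $\cH_X$ with $X\in\lambda$. This proves the first claim, and the second follows. Now let $f\in\cF_X$ with $X\in\lambda$. By Lemma~\ref{lem.face}, the function $E\mapsto f(GE)$ equals $f$ if $G\subseteq X$, and otherwise lies in some $\cF_Y$ with $Y\supsetneq X$. Sum over $G$ and use \eqref{eq.actions}.
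\end{proof}

\section{The nearest-point basis of $\cA$}\label{sec.near}

\subsection{Nearest points of chambers}

In this subsection $\cH$ need not come from a group.

\begin{defn}
A vector $v\in V$ is \emph{generic} if, for each flat $Y$, the orthogonal projection of $v$ to $Y$ lies on no hyperplane of $\cH\setminus\cH_Y$.
\end{defn}

This excludes only finitely many proper subspaces. Given $v$ and a chamber $D$, let $p_D$ be the point of $\overline D$ nearest to $v$, and let $X_D$ be the smallest flat containing $p_D$. Let $h_D$ be the indicator function of the chambers contained in $r_{X_D}(D)$.

\begin{theorem}\label{thm.arr}
\textbf{(a)} For any $v$, we have $h_D(D)=1$, and every other chamber in the support of $h_D$ is strictly farther from $v$ than $D$ is. Hence the $h_D$ form a basis of $\kk^{\cC}$.

\textbf{(b)} If $v$ is generic, then $\{h_D\mid X_D\supseteq X\}$ is a basis of $\cF_X$ for every flat $X$.
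\end{theorem}

\begin{proof}
\textbf{(a)} Let $U=r_{X_D}(D)$. The convex sets $\overline U$ and $\overline D$ coincide near $p_D$. So $p_D$ is also the unique point of $\overline U$ nearest to $v$. Suppose that a chamber $E\subseteq U$ is no farther from $v$ than $D$. Then $p_D\in\overline E$, so no hyperplane avoiding $p_D$ separates $E$ from $D$. No hyperplane through $p_D$ does either, since $E\subseteq U$. Thus $E=D$, and the family $(h_D)$ is unitriangular.

\textbf{(b)} The listed functions are independent and belong to $\cF_X$. Part (a), applied to $\cH_X$ and the same $v$, gives a basis $(h_U)_{U\in\cC_X}$ of the functions on $\cC_X$. It suffices to show that each $h_U\circ r_X$ is one of the listed functions.

Let $p$ be the point of $\overline U$ nearest to $v$, and let $Y\supseteq X$ be the smallest flat of $\cH_X$ containing $p$. A neighbourhood of $p$ in $Y$ lies in $\overline U$, so $p$ is the orthogonal projection of $v$ to $Y$. By genericity, the hyperplanes of $\cH$ through $p$ are those of $\cH_Y$, and these belong to $\cH_X$. Therefore, near $p$, the set $U$ coincides with a single chamber $D\subseteq U$ of $\cH$. We get $p_D=p$, $X_D=Y$ and $h_D=h_U\circ r_X$.
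\end{proof}

\subsection{Connection with the filtration}

We return to the reflection arrangement and fix a generic $v$.

\begin{defn}
For $w\in W$, let $I(w)\subseteq S$ be the type of the face containing the point of $\overline C$ nearest to $wv$. Put $\beta_w=\BB_{I(w)}\,w$.
\end{defn}

\begin{theorem}\label{thm.main}
For every finite Coxeter group and every $\kk$, the family $(\beta_w)_{w\in W}$ is a basis of $\cA$, unitriangular with respect to $(w)_{w\in W}$. For every shape $\lambda$,
\[
\cR_\lambda=\Span\{\beta_w\mid [I(w)]\preceq\lambda\}.
\]
\end{theorem}

\begin{proof}
Let $D=w^{-1}C$. Then $wp_D$ is the point of $\overline C$ nearest to $wv$, so $X_D=w^{-1}X_{I(w)}$. By \eqref{eq.cone}, we have $f_{\beta_w}=h_D$. Theorem~\ref{thm.arr}(a) gives the first claim. By Proposition~\ref{prop.ideal} and Theorem~\ref{thm.arr}(b), the ideal $\cR_\lambda$ is spanned by those $h_D$ for which $X_D$ contains a flat of shape $\lambda$. This is the second claim.
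\end{proof}

The statistic $D\mapsto X_D$ is not new. Lofano and Paolini \cite{LP} and Kabluchko \cite{Kab} used it to interpret the characteristic polynomial. Ordering the chambers by distance, and comparing $\cH$ with $\cH_X$, are ideas from the work on the Salvetti complex in \cite{LP}. Indicator functions of cones go back to Varchenko and Gel'fand \cite{VG}. Related bases, built for one flat at a time from a generic half-space, appear in \cite{BW,AM}. What Theorem~\ref{thm.main} adds is a single integral basis of the form $\BB_{I(w)}w$ adapted to all the $\cR_\lambda$.

\subsection{Left-to-right minima in the classical types}

Let $V=\mathbb R^n$ and $\alpha_i=e_{i+1}-e_i$ for $1\le i<n$. Add $\alpha_0=e_1$ in type $B$, and $\alpha_0=e_1+e_2$ in type $D$. We identify $S$ with the set of these indices. Write $\bar j=-j$ and $e_{\bar j}=-e_j$, so that signed permutations act by $we_j=e_{w(j)}$.

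\begin{defn}
Start with the \emph{window} $[n]=\{1,\dots,n\}$ and read $w(1),\dots,w(n)$ in order. Skip an entry $x$ if $|x|$ is not in the current window. Otherwise:
\begin{itemize}
\item if $x>0$, or if $x=\bar1$ in type $D$, call $x$ a \emph{minimum} and delete all numbers $\ge|x|$ from the window;
\item in the remaining cases, call $x$ a \emph{floor} and delete all numbers $\le |x|$.
\end{itemize}
Let $\LRM(w)$ be the set of minima.
\end{defn}

For $w\in S_n$ these are the usual left-to-right minima. For $w=\bar2\,5\,1\,\bar3\,6\,4$ in type $B$, the floors are $\bar2,\bar3$ and the minima are $5,4$.

\begin{proposition}\label{prop.classical}
The vector $v=\sum_i(2n)^{-i}e_i$ is generic. For this $v$, the set $I(w)$ is
\[
S\cap\{x-1\mid x\in\LRM(w)\}
\]
in types $A$ and $B$. In type $D$ one must add $0$ if $2\in\LRM(w)$, and add $1$ if $\bar1\in\LRM(w)$. In particular, Theorem~\ref{thm.main} contains the main theorem of \cite{GV}.
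\end{proposition}

\begin{proof}
We use the following estimate.
\begin{quote}
$(*)$ Among at most $n$ numbers, let one be $M>0$ and let the others have absolute value at most $M/(2n)$. Then their mean lies in $(M/(2n),M]$.
\end{quote}
Project $v$ to a flat. On each block of coordinates that the flat ties together without forcing them to vanish, we get a signed mean of the $v_i$. By $(*)$, these means are nonzero and have distinct absolute values. So $v$ is generic.

Let $y=wv$. The sets deleted from the window are intervals that partition $[n]$. Those deleted by floors make up an initial segment $[a]$; call the others \emph{blocks}. Suppose that an entry $x$ is being processed and $M=|y_{|x|}|$. No other number in the window has been read yet, so $|y_j|\le M/(2n)$ for all other $j$ in the window.

If $\bar1$ is a minimum, we change the sign of $y_1$. This symmetry preserves $C$ and exchanges $\alpha_0$ with $\alpha_1$. So we may assume that $y$ is positive at the start of each block. Let $p$ be zero on $[a]$ and equal to the mean of $y$ on each block. By $(*)$, these means are positive and increase strictly from left to right. Thus $p\in\overline C$, and its face has the stated type once the sign change is undone.

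To see that $p$ is nearest to $y$, it suffices to write $p-y$ as a nonnegative combination of simple roots orthogonal to $p$. On a block, $p-y$ has sum zero, and its entries after the first are positive by $(*)$. So it is a nonnegative combination of the $e_{i+1}-e_i$ within that block. On the interval deleted by a floor $\bar k$, we have $p-y=Me_k+\sum_{j<k}\gamma_je_j$ with $\sum|\gamma_j|\le M$. This is a nonnegative combination of $e_k$ and the $e_k\pm e_j$. All these vectors are nonnegative combinations of $\alpha_0,\dots,\alpha_{a-1}$; in type $D$ this uses $k\ge2$.
\end{proof}

Goregaokar \cite{Gor} had already computed the nearest-point statistic of rapidly decreasing vectors for types $A$ and $B$, and found right-to-left minima in type $A$.

\begin{example}
In type $B_2$ the basis consists of
\[
\BB_{\{0,1\}}[21],\quad \BB_{\{0\}}[12],\quad \BB_{\{0\}}[1\bar2],\quad
\BB_{\{1\}}[2\bar1],\quad \BB_{\{1\}}[\bar12],\quad
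[\bar1\bar2],\quad[\bar21],\quad[\bar2\bar1].
\]
\end{example}

\section{A two-sided basis of $\cA$}\label{sec.two}

\subsection{Bases adapted to two filtrations}

Define the left ideals $\cN_\lambda=\{b\in\cA\mid b\cR_\lambda=0\}$. Let $\tau(a)$ be the coefficient of $1$ in $a$. The pairing $\tau(ab)$ is symmetric and perfect, and $\cN_\lambda$ is the orthogonal of $\cR_\lambda$. By Theorem~\ref{thm.main}, it is spanned by part of the basis dual to $(\beta_w)$. So both $\cR_\lambda$ and $\cN_\lambda$ are obtained by base change from $\kk=\ZZ$.

\begin{defn}
A basis $(c_t)$ of $\cA$ is \emph{biadapted} if each $c_t$ is labelled by a pair of shapes $(\lambda_t,\mu_t)$ so that, for every shape $\nu$,
\[
\cR_\nu=\Span\{c_t\mid\lambda_t\preceq\nu\},\qquad
\cN_\nu=\Span\{c_t\mid\mu_t\not\preceq\nu\}.
\]
\end{defn}

Corollary~\ref{cor.evals} will show that $\Sigma$ acts triangularly on such a basis from both sides. From now on, let $N=|W|$.

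\begin{proposition}\label{prop.sharp}
Suppose that $N\neq0$ in $\kk$. Then $\cA$ has a biadapted basis if and only if $N$ is a unit in $\kk$.
\end{proposition}

\begin{proof}
Let $\varepsilon:\cA\to\kk$ be the augmentation. We have $\cR_{[V]}=\kk\sum_ww$ and $\cN_{[V]}=\ker\varepsilon$. A biadapted basis therefore contains a unit multiple $c$ of $\sum_w w$. It has exactly one member outside $\ker\varepsilon$, and the augmentation of that member is a unit. Since $N\ne0$, that member is $c$. Hence $N$ is a unit.

For the converse we may take $\kk=\ZZ[1/N]$. By Theorem~\ref{thm.main} and Maschke averaging, $\sum_{\nu\prec\lambda}\cR_\nu$ has a complement $M_\lambda$ in $\cR_\lambda$ that is a right ideal. Induction and a rank count give $\cR_\nu=\bigoplus_{\lambda\preceq\nu}M_\lambda$. So $M_\lambda=\theta_\lambda\cA$ for orthogonal idempotents $\theta_\lambda$ with sum $1$, and $\cN_\nu=\bigoplus_{\mu\not\preceq\nu}\cA\theta_\mu$. Choose a basis of each free module $\theta_\lambda\cA\theta_\mu$.
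\end{proof}

This argument gives no formula. We now state one.

\subsection{The explicit basis}

Let $\zeta=e^{2\pi i/N}$ and $\cO=\ZZ[1/N,\zeta]$. For $k\mid N$, put $\zeta_k=\zeta^{N/k}$.

For $W=S_n$ we need three more notations. A partition $\lambda$ of $n$ cuts $[n]$ into consecutive blocks of sizes $\lambda_1,\lambda_2,\dots$. Let $\BB_\lambda$ be the sum of the permutations increasing on each block. Let $\pi_\lambda$ be the permutation whose cycles are the blocks, each read increasingly. Its centralizer $\Gamma_\lambda$ is generated by these cycles and by the order-preserving exchanges of blocks of equal size. Let $\chi_\lambda$ be the linear character of $\Gamma_\lambda$ that sends each of these cycles of length $k$ to $\zeta_k$, and each exchange to $1$. Put
\[
\epsilon_\lambda=\sum_{h\in\Gamma_\lambda}\chi_\lambda(h)^{-1}h,\qquad
\KK_\lambda=\sum_{u}\Bigl(\prod_k\zeta_{\lambda_k}^{\maj(u_k)}\Bigr)u .
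\]
Here $u$ ranges over the permutations preserving every block, $u_k$ is the word of $u$ on the $k$-th block, and $\maj$ is the sum of the descent positions of a word.

\begin{theorem}\label{thm.two}
Let $W$ be a direct product of groups of types $A$, $B$, $D$ and $I_2(m)$.

\textbf{(a)} The elements \eqref{eq.basis}, formed from the explicit data of \S\S\ref{ss.A}--\ref{ss.I}, are a biadapted basis of $\kk[W]$ for every $\cO$-algebra $\kk$. For $W=S_n$ they are, up to units of $\cO$, the elements
\begin{equation}\label{eq.typeA}
\BB_\lambda\,\epsilon_\lambda\,g\,\epsilon_\mu\,\KK_\mu ,
\end{equation}
with label $(\lambda,\mu)$. Here $\lambda$ and $\mu$ range over the partitions of $n$, and $g$ ranges over representatives of those double cosets $\Gamma_\lambda g\Gamma_\mu$ for which
\begin{equation}\label{eq.admA}
\chi_\lambda(h)=\chi_\mu(g^{-1}hg)\qquad\text{for all }h\in\Gamma_\lambda\cap g\Gamma_\mu g^{-1}.
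\end{equation}

\textbf{(b)} Write each coefficient of these elements as an integer polynomial in $\zeta$ of degree less than Euler's $\varphi(N)$, and replace $\zeta$ by the integer $N$. The resulting elements of $\ZZ[W]$ are a biadapted basis of $\kk[W]$ for every $\QQ$-algebra $\kk$.
\end{theorem}

\begin{example}
For $n=3$, the triples $(\lambda,\mu,g)$ can be taken to be
\[
(111,111,\id),\quad(21,21,\id),\quad(21,21,[132]),\quad(21,3,\id),\quad(3,21,\id),\quad(3,3,\id).
\]
The last one gives $9\KK_{3}$, where
$\KK_3=[123]+[321]+\zeta_3([213]+[312])+\zeta_3^2([132]+[231])$.
\end{example}

In type $A$, it is classical that the successive quotients of the filtration are induced from linear characters of centralizers; see \cite{Kly,BBG,Reu,DPR}. Decompositions of the group algebra of type $B$ into induced linear characters appear in \cite{Ber,DT}. We combine explicit versions of such decompositions, including one in type $D$, with Mackey's double coset argument. We do not claim that our subgroups in types $B$ and $D$ are centralizers, as the conjecture in \cite{DPR} would require.

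\section{The free algebra and the Klyachko elements}\label{sec.free}

Let $T$ be the free $\cO$-algebra on a finite alphabet. Give it the coproduct $\Delta$ for which letters are primitive, and the bilinear form $\langle\ ,\ \rangle$ for which words are orthonormal. The shuffle product $\sh$ is adjoint to $\Delta$. The antipode sends a word $u$ of length $k$ to $(-1)^k\tilde u$, where $\tilde u$ is its reversal, and sends each primitive $P$ to $-P$. For these facts see \cite[Chapter 1]{Reu}.

For a sequence $c=(c_1,\dots,c_k)$ of distinct letters with $k\mid N$, define
\[
\KK(c)=\sum_{\sigma\in S_k}\zeta_k^{\maj\sigma}c_{\sigma(1)}\cdots c_{\sigma(k)},\qquad
\EE(c)=\sum_{j=0}^{k-1}\zeta_k^{\,j}\,c_{j+1}\cdots c_k\,c_1\cdots c_j .
\]
We quote Klyachko's theorem \cite{Kly}, \cite[\S8.4]{Reu}: \emph{the element $\KK(c)$ is a Lie polynomial, hence primitive.} The following companion facts are also well known.

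\begin{lem}\label{lem.kly}
\textbf{(a)} Replacing $c$ by $(c_2,\dots,c_k,c_1)$ multiplies $\KK(c)$ by $\zeta_k$ and $\EE(c)$ by $\zeta_k^{-1}$.

\textbf{(b)} We have $\langle\EE(c),\KK(c)\rangle=k$. If $c'$ is not a rotation of $c$, then $\langle\EE(c'),\KK(c)\rangle=0$.
\end{lem}

\begin{proof}
Assume $k\ge2$. Modulo $k$, the number $\maj\sigma$ is the sum of the positions of the cyclic descents of $\sigma$.

\textbf{(a)} Adding $1$ modulo $k$ to all values of $\sigma$ moves one cyclic descent one step to the left and keeps the others. So it lowers $\maj$ by $1$ modulo $k$. This gives the claim for $\KK$. The claim for $\EE$ is clear.

\textbf{(b)} We may assume that $c'=(c_{\sigma(1)},\dots,c_{\sigma(k)})$. Let $\sigma$ have $d$ cyclic descents, so $1\le d<k$. Moving the first entry of $\sigma$ to the end lowers $\maj$ by $d$ modulo $k$. So the pairing is $\zeta_k^{\maj\sigma}\sum_{j=0}^{k-1}\zeta_k^{j(1-d)}$. It vanishes unless $d=1$, that is, unless $\sigma$ is a rotation of the identity. For $\sigma=\id$ it equals $k$.
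\end{proof}

In type $D$ we also need a standard identity, often called the Kleiss--Kuijf relation.

\begin{lem}\label{lem.reg}
If $x$ is a letter, $u,u'$ are words and $P$ is primitive, then
\[
\langle uxu',P\rangle=(-1)^{|u|}\langle x(\tilde u\sh u'),P\rangle .
\]
\end{lem}

\begin{proof}
We have
\[
\sum_{u=u_1u_2}(-1)^{|u_1|}\,\tilde u_1\sh(u_2xu')=(-1)^{|u|}\,x(\tilde u\sh u').
\]
Indeed, the sum telescopes when each shuffle is split according to its first letter. The terms with $u_1$ nonempty are orthogonal to $P$.
\end{proof}

\section{Proof of the two-sided theorem}\label{sec.proof}

\subsection{Frames}

We work over $\cO$. A \emph{chain} is a formal linear combination of chambers. Functions pair with chains by evaluation, and $W$ acts on functions by $(wf)(E)=f(w^{-1}E)$.

\begin{defn}
A \emph{frame} consists of a $W$-set $\Omega$ of size $N$, an equivariant map $i\mapsto X_i$ from $\Omega$ to flats, and, for each $i$, a function $f_i$ and a chain $z_i$ on $\cC_{X_i}$. We require:
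\begin{enumerate}
\item[(F1)] $r_Y(z_i)=0$ for every flat $Y\supsetneq X_i$;
\item[(F2)] for each flat $X$, the matrix $(\langle f_i,z_j\rangle)_{X_i=X_j=X}$ is invertible;
\item[(F3)] $wz_i=\chi(w,i)z_{wi}$ and $wf_i=\chi(w,i)^{-1}f_{wi}$, where $\chi(w,i)$ is a power of $\zeta$.
\end{enumerate}
A pair $(i,j)$ is \emph{admissible} if $\chi(w,i)=\chi(w,j)$ for every $w$ fixing both $i$ and $j$.
\end{defn}

Note that $-1$ is a power of $\zeta$, since $N$ is even. For each shape $\lambda$, fix $I_\lambda\subseteq S$ with $[I_\lambda]=\lambda$. Let $a_i\in\cA$ be the element with $f_{a_i}=f_i\circ r_{X_i}$. Let
\[
b_i=\sum_G Gz_i ,
\]
summed over the faces $G$ of type $I_{[X_i]}$ that span $X_i$. We regard $b_i$ as an element of $\cA$ by identifying the chamber $xC$ with $x$. With these conventions, $\tau(ab)=\langle f_a,b\rangle$.

\begin{proposition}\label{prop.frame}
Given a frame, the elements
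\begin{equation}\label{eq.basis}
a_ib_j,\qquad\text{one pair $(i,j)$ from each $W$-orbit of admissible pairs,}
\end{equation}
form a biadapted basis of $\cO[W]$, with labels $([X_i],[X_j])$.
\end{proposition}

\begin{proof}
The faces in the sum defining $b_j$ form one orbit of the stabilizer of $X_j$. So their number $m_j$ divides $N$, and $r_{X_j}(b_j)=m_jz_j$. If $X\not\subseteq X_j$, the smallest flat containing $X$ and $X_j$ is strictly larger than $X_j$. Lemma~\ref{lem.face} and (F1) then give
\begin{equation}\label{eq.vanish}
r_X(b_j)=0\qquad\text{whenever }X\not\subseteq X_j .
\end{equation}
Thus the matrix $(\tau(a_ib_j))$ is block triangular with respect to inclusion of flats. Its diagonal blocks are invertible by (F2). Since $|\Omega|=N$, both $(a_i)$ and $(b_j)$ are bases of $\cA$.

Fix a shape $\nu$ and let $\Omega_\nu=\{i\mid[X_i]\preceq\nu\}$. By Proposition~\ref{prop.ideal} and \eqref{eq.vanish}, we have $a_i\in\cR_\nu$ for $i\in\Omega_\nu$, and $b_j\in\cN_\nu$ for $j\notin\Omega_\nu$. The principal submatrices of $(\tau(a_ib_j))$ on $\Omega_\nu$ and on its complement are invertible. Expand an element of $\cR_\nu$ in the $a_i$ and pair it with the $b_j$ for $j\notin\Omega_\nu$. This shows that the coefficients outside $\Omega_\nu$ vanish. The same argument applies to $\cN_\nu$, so
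\begin{equation}\label{eq.spans}
\cR_\nu=\Span\{a_i\mid i\in\Omega_\nu\},\qquad
\cN_\nu=\Span\{b_j\mid j\notin\Omega_\nu\}.
\end{equation}

By (F3) and \eqref{eq.actions},
\[
a_iw^{-1}\otimes wb_j=\chi(w,i)^{-1}\chi(w,j)\,a_{wi}\otimes b_{wj}.
\]
So, under the action $w(a\otimes b)=aw^{-1}\otimes wb$, the module $\cA\otimes_{\cO}\cA$ has one direct summand for each orbit of pairs $(i,j)$. That summand is induced from the character $w\mapsto\chi(w,i)^{-1}\chi(w,j)$ of the stabilizer. If the pair is admissible, its coinvariants are free of rank one on $a_i\otimes b_j$. Otherwise they vanish, because $1-\zeta^k$ is either zero or a unit of $\cO$.

Multiplication identifies the coinvariants of $\cA\otimes_\cO\cA$ with $\cA$. Hence \eqref{eq.basis} is a basis, and every product $a_ib_j$ is zero or a multiple of the basis element for its orbit. Finally, \eqref{eq.spans} and the equalities $\cR_\nu=\cR_\nu\cA$ and $\cN_\nu=\cA\cN_\nu$ show that the basis is biadapted.
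\end{proof}

A tensor product of frames is a frame for the direct product of the groups. It remains to give a frame for each family.

\subsection{Type $A$}\label{ss.A}

The chamber $wC$ is the word $w(1)\cdots w(n)$. A flat $X$ is a set partition of $[n]$, a chamber of $\cH_X$ is an ordering of each block, and $r_X$ takes subwords. Elements of $T$ serve as chains and, through $\langle\ ,\ \rangle$, as functions.

Let $\Omega=S_n$, with $W$ acting by conjugation. Let $X_i$ be the partition into the cycles of $i$. Write each cycle $c$ starting at its least letter, and put
\[
z_i=\bigotimes_c\KK(c),\qquad f_i=\bigotimes_c\EE(c).
\]
A flat $Y\supsetneq X_i$ splits some block, so (F1) holds because $\KK(c)$ is primitive. Conditions (F2) and (F3) follow from Lemma~\ref{lem.kly}(b) and (a).

The stabilizer of $\pi_\lambda$ is $\Gamma_\lambda$, and $\chi(h,\pi_\lambda)=\chi_\lambda(h)$ on it. Take $I_\lambda$ to be the set of proper partial sums of $\lambda$. Let $\Gamma'_\lambda$ be the subgroup generated by the cycles, and $\Gamma''_\lambda$ the subgroup generated by the exchanges. The definitions and \eqref{eq.cone} give
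\[
a_{\pi_\lambda}=\BB_\lambda\sum_{h\in\Gamma'_\lambda}\chi_\lambda(h)^{-1}h,\qquad
b_{\pi_\mu}=\sum_{h\in\Gamma''_\mu}h\KK_\mu .
\]
We have $\BB_\lambda h=\BB_\lambda$ for $h\in\Gamma''_\lambda$, and $h\KK_\mu=\chi_\mu(h)\KK_\mu$ for $h\in\Gamma'_\mu$. Therefore
\[
\BB_\lambda\epsilon_\lambda=|\Gamma''_\lambda|\,a_{\pi_\lambda},\qquad
\epsilon_\mu\KK_\mu=|\Gamma'_\mu|\,b_{\pi_\mu}.
\]
The orbits of pairs are represented by $(\pi_\lambda,g\pi_\mu g^{-1})$, with one $g$ from each double coset, and admissibility is condition \eqref{eq.admA}. So \eqref{eq.basis} agrees with \eqref{eq.typeA} up to units.

\subsection{Types $B$ and $D$}\label{ss.BD}

Now the alphabet is $\{1,\bar1,\dots,n,\bar n\}$. The \emph{label} of a letter is its absolute value. Let $\rho$ be the anti-automorphism of $T$ with $\rho(j)=\bar j$. A chamber of type $B$ is a signed word $w(1)\cdots w(n)$. A chamber of type $D$ is such a word up to the sign of its first letter.

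A flat $X$ is given by the set $Z\subseteq[n]$ of coordinates vanishing on it, with $|Z|\ne1$ in type $D$, and a partition of the remaining letters into pairs of distinct blocks $Q,\bar Q$. A chamber of $\cH_X$ has two kinds of components. One is a signed word on $Z$, up to its first sign in type $D$. The others are an ordering $u$ of $Q$ for each pair, or equivalently the ordering $\rho(u)$ of $\bar Q$. A signed word induces on $Q$ the ordering
\begin{equation}\label{eq.order}
\rho(u')\,u'',
\end{equation}
where $u'$ and $u''$ are its subwords in the letters of $\bar Q$ and of $Q$.

Put $j^+=j+\bar j$ and $j^-=j-\bar j$. These elements are primitive and orthogonal, and each has squared norm $2$. So they can serve as a second alphabet, and the results of Section~\ref{sec.free} apply to it, with a factor $2^k$ in pairings of degree $k$.

\medskip\noindent\textbf{The index set.}
An element $i\in\Omega$ is a collection of objects of the following two kinds, whose sets of labels partition $[n]$.
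\begin{itemize}
\item A \emph{plain pair} is a pair $\{c,\bar c\}$, where $c$ is a cyclic word in signed letters with distinct labels, and $\bar c$ is obtained by barring each letter.
\item A \emph{decorated cycle} is a cyclic word $d$ in the letters $j^\pm$, with distinct labels and an even number of signs $+$. In type $D$ this number must be positive.
\end{itemize}
The group acts on plain pairs by substitution, and on decorated cycles by $j^\pm\mapsto|w(j)|^\pm$. The flat $X_i$ has the cycles of the plain pairs as its blocks, and $Z$ is the set of labels of the decorated cycles.

On $k$ given labels there are $2^{k-1}(k-1)!$ plain pairs. There are $2^{k-1}(k-1)!$ decorated cycles in type $B$, and $(2^{k-1}-1)(k-1)!$ in type $D$. So the exponential generating function of $|\Omega|$ is $1/(1-2t)$ in type $B$ and $(1-t)/(1-2t)$ in type $D$. In both cases $|\Omega|=N$.

\medskip\noindent\textbf{The chains and functions.}
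Write each cycle starting at its least label. In a plain pair, let $c$ be the member that starts with a positive letter. If $c$ has length $k$, put
\[
\widehat\EE(c)=\EE(c)+(-1)^{k-1}\rho\,\EE(\bar c).
\]
By the formula for the antipode, $\rho\,\KK(c)=(-1)^{k-1}\KK(\bar c)$. It follows that, for $c'$ on the same letters as $c$,
\begin{equation}\label{eq.plain}
\rho\,\widehat\EE(c)=(-1)^{k-1}\widehat\EE(\bar c),\qquad
\langle\widehat\EE(c),\KK(c')\rangle=2\langle\EE(c),\KK(c')\rangle .
\end{equation}

For a word $uxu'$ in the letters $j^\pm$ whose first letter with sign $+$ is $x$, set $\reg(uxu')=(-1)^{|u|}x(\tilde u\sh u')$, and extend linearly. For a decorated cycle $d$, let $\EE'(d)=\EE(d)$ in type $B$ and $\EE'(d)=\reg\EE(d)$ in type $D$. By Lemma~\ref{lem.reg}, $\EE'(d)$ and $\EE(d)$ have the same pairing with every primitive element.

If $d_1,\dots,d_m$ are the decorated cycles of $i$, define
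\begin{align*}
z_i&=\Bigl(\sum_{\sigma\in S_m}\KK(d_{\sigma(1)})\cdots\KK(d_{\sigma(m)})\Bigr)\otimes\bigotimes_c\KK(c),\\
f_i&=\bigl(\EE'(d_1)\sh\cdots\sh\EE'(d_m)\bigr)\otimes\bigotimes_c\widehat\EE(c).
\end{align*}
In type $D$, the chain $z_i$ is taken modulo the first sign of the word on $Z$. The function $f_i$ is well defined there too. Indeed, every word in its first factor begins with some $j^+$, and $\langle j^+,j\rangle=\langle j^+,\bar j\rangle$.

\medskip\noindent\textbf{Proof of (F1).}
Let $Y\supsetneq X_i$. If $Y$ splits a block of $X_i$, we conclude as in type $A$. Otherwise $Y$ has a block $Q$ with labels in $Z$. For a signed word on $Z$, its chamber of $\cH_Y$ is determined by the ordering \eqref{eq.order} and the subword on the labels not used in $Q$.

Let $\psi:T\to T$ be the convolution of $\rho$ and $\id$: apply $\Delta$, then $\rho\otimes\id$, then multiply. The pair consisting of that subword and that ordering is obtained by applying $(\id\otimes\psi)\Delta$ and keeping the terms whose second factor is an ordering of $Q$. Since the $\KK(d)$ are primitive, it suffices to show that $\psi$ kills every nonempty product of them.

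A decorated cycle $d$ of length $k$ has an even number of signs $+$, so barring all letters multiplies $\KK(d)$ by $(-1)^k$. Reversal multiplies it by $(-1)^{k-1}$. Hence $\rho\,\KK(d)=-\KK(d)$. So $\rho$ agrees with the antipode on the Hopf subalgebra generated by the $\KK(d)$. On this subalgebra $\psi$ is therefore the counit, as required.

\medskip\noindent\textbf{Proof of (F2).}
Fix $X$. The matrix is a Kronecker product. By \eqref{eq.plain} and Lemma~\ref{lem.kly}(b), a pair of blocks of size $k$ contributes $2k$ times an identity matrix.

For the factor belonging to $Z$, we pair $\EE'(d_1)\otimes\cdots\otimes\EE'(d_m)$ with the $m$-fold coproduct of a symmetrized product of $m'$ elements $\KK(d')$. This coproduct distributes the $m'$ primitive factors among $m$ places. If $m'<m$, some place stays empty and the result is $0$. If $m'=m$, each place must receive exactly one factor. By Lemma~\ref{lem.kly}(b), the result is then $0$ unless the two sets of cycles agree, in which case it is $m!\,2^{|Z|}\prod_l|d_l|$. So this factor is triangular, with units of $\cO$ on the diagonal.

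\medskip\noindent\textbf{Proof of (F3).}
An element $w$ sends $j^+$ to $|w(j)|^+$ and $j^-$ to $\pm|w(j)|^-$. These signs multiply $z_i$ and $f_i$ by the same sign. To restore the chosen way of writing the cycles, we must rotate them and exchange some $c$ with $\bar c$. A rotation multiplies $z_i$ and $f_i$ by inverse powers of $\zeta$, by Lemma~\ref{lem.kly}(a). An exchange multiplies both by $(-1)^{k-1}$, by \eqref{eq.plain} and the formula preceding it. The order of $d_1,\dots,d_m$ is irrelevant.

\subsection{Dihedral groups}\label{ss.I}

Let $W=I_2(m)$, and list the chambers cyclically as $D_j$ for $j\in\ZZ/2m$. For the flat $V$, take one index with $z=f=1$. For each of the $m$ mirrors, take one index, with $z$ the difference of the two half-planes and $f$ the difference of their indicator functions. For the origin, take the nonzero $k\in\ZZ/m$, with
\[
z_k=\sum_j\zeta_m^{jk}D_j,\qquad f_k(D_j)=\zeta_m^{-jk}.
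\]
There are $1+m+(m-1)=N$ indices. A half-plane consists of $m$ consecutive chambers, which gives (F1). Orthogonality of characters gives (F2). The group acts on the subscripts $j$ by maps $j\mapsto\pm j+\text{const}$, which gives (F3).

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
Part \textbf{(a)} follows from Proposition~\ref{prop.frame}, the frames above, and base change.

\textbf{(b)} Let $(c_t)$ be the basis \eqref{eq.basis} or \eqref{eq.typeA}. Its coefficients lie in $\ZZ[\zeta]$. Let $\phi:\QQ(\zeta)\to\QQ$ be the $\QQ$-linear map with $\phi(\zeta^k)=N^k$ for $0\le k<\varphi(N)$, applied coefficientwise. The spaces $\cR_\nu$ and $\cN_\nu$ are defined over $\QQ$. So $\phi(c_t)$ lies in each of them that contains $c_t$. By counting dimensions, it suffices to prove that the $\phi(c_t)$ are linearly independent.

Let $\Phi_N$ be the cyclotomic polynomial. The integer $\Phi_N(N)$ exceeds $1$ and is congruent to $1$ modulo $N$. Choose a prime factor $p$ of it. Then $p\nmid N$, and $\zeta\mapsto N$ defines a ring homomorphism $\cO\to\mathbb F_p$. On $\ZZ[\zeta]$ it agrees with $\phi$ modulo $p$. The determinant of $(c_t)$ in the standard basis is a unit of $\cO$. Hence the determinant of $(\phi(c_t))$ is nonzero modulo $p$, and so nonzero.
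\end{proof}

\section{Eigenvalues}\label{sec.evals}

\begin{corollary}\label{cor.evals}
\textbf{(a)} Order $W$ so that $u$ precedes $w$ whenever $[I(u)]\prec[I(w)]$. Then left multiplication by each $\BB_J$ is upper triangular in the basis $(\beta_w)$, with diagonal entries $\eta_{[I(w)]}(J)$.

\textbf{(b)} Let $(c_t)$ be a biadapted basis. Order it so that $c_{t'}$ precedes $c_t$ whenever their labels differ, $\lambda_{t'}\preceq\lambda_t$ and $\mu_{t'}\succeq\mu_t$. Then left and right multiplication by each $\BB_J$ are both upper triangular. Every operator
\[
a\mapsto\sum_{I,J}\gamma_{IJ}\,\BB_I\,a\,\BB_J\qquad(\gamma_{IJ}\in\kk)
\]
is upper triangular, with diagonal entries $\sum_{I,J}\gamma_{IJ}\,\eta_{\lambda_t}(I)\,\eta_{\mu_t}(J)$.
\end{corollary}

\begin{proof}
\textbf{(a)} Combine \eqref{eq.scalar} with Theorem~\ref{thm.main}.

\textbf{(b)} Let $c_t$ have label $(\lambda,\mu)$. Then $c_t\in\cR_\lambda$, and $c_t\in\cN_\nu$ for all $\nu\not\succeq\mu$. Note also that no $c_{t'}$ occurs in the expansion of an element of $\cN_{\mu_{t'}}$.

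The element $(\BB_J-\eta_\lambda(J))c_t$ lies in $\sum_{\nu\prec\lambda}\cR_\nu$ by \eqref{eq.scalar}. It also lies in the left ideals $\cN_\nu$ with $\nu\not\succeq\mu$. So it involves only vectors $c_{t'}$ with $\lambda_{t'}\prec\lambda$ and $\mu_{t'}\succeq\mu$.

The element $c_t(\BB_J-\eta_\mu(J))$ lies in the right ideal $\cR_\lambda$. It lies in $\cN_\nu$ for $\nu\not\succeq\mu$, because $\Sigma\cR_\nu\subseteq\cR_\nu$. It lies in $\cN_\mu$ as well, by \eqref{eq.scalar} and because $c_t$ kills $\cR_\nu$ for $\nu\prec\mu$. So it involves only vectors $c_{t'}$ with $\lambda_{t'}\preceq\lambda$ and $\mu_{t'}\succ\mu$. The last claim follows by composing these triangular maps.
\end{proof}

\begin{remark}
The eigenvalues in (a) are known over fields \cite{Bid,Bro}; the new point is the explicit basis. For $S_n$ and the basis of Theorem~\ref{thm.two}, the label $(\lambda,\mu)$ occurs once for each double coset satisfying \eqref{eq.admA}.
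\end{remark}

\section{Questions}\label{sec.quests}

Two cases of the two-sided problem remain open.

\begin{enumerate}
\item[\textbf{1.}] Is there a closed formula for a basis of $\ZZ[S_n]$ that is triangular on both sides? Such bases exist \cite{GV}, but by Proposition~\ref{prop.sharp} none is biadapted. One can compute one by intersecting the flag of Theorem~\ref{thm.two}(b) with $\ZZ[S_n]$, but we have no formula for the outcome.

\item[\textbf{2.}] Is there a uniform construction of frames that includes $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$? Theorem~\ref{thm.main} and Proposition~\ref{prop.sharp} cover these groups, while Theorem~\ref{thm.two} does not. The character identities verified by computer in \cite{BDPR} suggest that frames exist for them.
\end{enumerate}

\end{document}
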